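\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Qq}{{\mathcal Q}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Ww}{{\mathcal W}}
\newcommand{\Nn}{{\mathcal N}}

\begin{document}

\title[$h$--slopes of drifted Brownian motion]{The $h$--slopes of the drifted Brownian motion without excursion theory or renewal theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of A. Faggionato's theorem that the slopes between the $h$--extrema of a drifted Brownian motion form a stationary alternating marked point process. The strong Markov property gives the independence of the slopes directly, and a time average identifies the two--sided law, including the slope covering the origin. The proof holds for every drift, so it also covers the case treated by J. Neveu and J. Pitman.
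\end{abstract}

\maketitle

\section{Introduction}

Fix $h>0$ and $\mu\in\RR$, and consider a Brownian motion $B$ indexed by $\RR$, with drift $-\mu$. A time $x$ is a point of {\em $h$--minimum} if, for some $u<x<v$,
$$
B_x=\min_{[u,v]}B\,,\qquad B_u\geq B_x+h\,,\qquad B_v\geq B_x+h\,.
$$
The points of {\em $h$--maximum} of $B$ are the points of $h$--minimum of $-B$, and points of either kind are points of {\em $h$--extremum}. They cut the trajectory into pieces called {\em $h$--slopes}, which are alternately upward and downward.

\smallskip

The joint law of the $h$--slopes was found by Neveu and Pitman \cite{NP} for $\mu=0$, and by Faggionato \cite[Theorem 1]{Fa} for $\mu\neq0$. If each point of $h$--extremum is marked with the slope issuing from it, one obtains the stationary version of an alternating renewal process with explicit mark laws $P^\mu_+$, $P^\mu_-$. Our purpose is to prove this result (Theorem \ref{main} below) using only the strong Markov property, It\^o's formula and Dynkin's $\pi$--$\lambda$ theorem.

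\smallskip

Like \cite{NP} and \cite{Fa}, we explore the path through its successive rises and falls of size $h$. Two difficulties then arise. First, the path must be split into independent pieces at its extrema, which are not stopping times. This is done in \cite{NP}, \cite{Fa} by excursion theory. We observe instead that, if the extremum has not occurred before a fixed time $t$, the piece following it is unchanged when the motion is restarted at its first record from time $t$ on (Lemma \ref{split}). Second, one must pass from a half--line to the whole line. For this, \cite{Fa} uses Palm--Khinchin theory and a local central limit theorem, while Cheliotis \cite{C1}, \cite{C2} treats the slope covering the origin by the renewal theorem. We use only that the two laws to be compared are both stationary, so that they can be read from time averages, which forget any finite delay (Lemma \ref{average}).

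\smallskip

Both devices are classical in other settings. Exchanging a last visit for a first return is the starting point of last--exit decompositions (see \cite[Chapter XII]{RY}), and the estimate behind Lemma \ref{average} is the shift--coupling inequality (see Aldous and Thorisson \cite{AT} and Thorisson \cite{Th}). Our contribution is to show that they suffice for the whole theorem. Both are proved below.

\smallskip

Section \ref{law} contains the theorem and its proof, except for Lemma \ref{split}, which is proved in Section \ref{markov}. In Section \ref{comparison} we compare the argument with the earlier ones. Section \ref{laplace} is a complement, not needed for the theorem, where we recover the joint law of the length and height of a slope. We do not revisit the description of the path near an $h$--extremum given in \cite[Theorem 2]{Fa}.

\section{The law of the $h$--slopes of drifted Brownian motion}\label{law}

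Throughout, $B_t=B^*_t-\mu t$, where $B^*$ is a standard two--sided Brownian motion with $B^*_0=0$. The law of $B$ is $\PP^\mu_0$ and the expectation is $\EE^\mu_0$. For $\mu=0$, explicit formulas are understood by continuity in $\mu$. We write
$$
B^a=(B_{a+s}-B_a:\,s\in\RR)\,,\qquad B[a,c]=(B_{a+s}-B_a:\,0\leq s\leq c-a)\,.
$$
Stopping times refer to the filtration $(\Ff_t)_{t\geq0}$ generated by $(B_t)_{t\geq0}$. The strong Markov property states that, if $D$ is a stopping time, then conditionally on $D<\infty$ the process $(B^D_s)_{s\geq0}$ is independent of $\Ff_D$ and has the law of $(B_s)_{s\geq0}$.

Slopes belong to the space $\Ww$ of continuous paths $\gamma:[0,\ell(\gamma)]\to\RR$ of finite length $\ell(\gamma)$. Its $\sigma$--algebra is generated by $\ell$ and by the maps $\gamma\mapsto\gamma(t)\chi(t\leq\ell(\gamma))$, $t\geq0$, where $\chi$ denotes an indicator. By continuity of the paths, this is the Borel $\sigma$--algebra used in \cite{Fa}.

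\subsection{The two pieces of a slope}
For $t\geq0$ let $b_t=\min_{[0,t]}B$ and $Y_t=B_t-b_t$, and set
\begin{equation}\label{times}
\tau=\inf\{t\geq0:\,Y_t=h\}\,,\qquad \sigma=\sup\{t\leq\tau:\,Y_t=0\}\,.
\end{equation}
Thus the first rise of size $h$ is completed at time $\tau$, and $\sigma<\tau$ is the last time at which $B$ attains its minimum over $[0,\tau]$. We call $\tau',\sigma'$ the same times computed for $-B$. They describe the first fall of size $h$.

\begin{lemma}\label{split}
Under $\PP^\mu_0$:
\begin{itemize}
\item[(i)] $\tau$ has finite mean, equal to $(e^{2\mu h}-1-2\mu h)/(2\mu^2)$;
\item[(ii)] the paths $B[0,\sigma]$ and $B[\sigma,\tau]$ are independent.
\end{itemize}
\end{lemma}

The proof is in Section \ref{markov}. Applied to $-B$, the lemma gives the same statements for $\tau',\sigma'$, with $-\mu$ in place of $\mu$ in (i).

\subsection{The slope laws $P^\mu_+$ and $P^\mu_-$}
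To concatenate two paths, translate the second so that it starts where the first ends. As in \cite{Fa}:
\begin{itemize}
\item $P^\mu_+$ is the law of the concatenation of independent copies of $B[\sigma,\tau]$ and $B[0,\sigma']$, in this order;
\item $P^\mu_-$ is the law of the concatenation of independent copies of $B[\sigma',\tau']$ and $B[0,\sigma]$, in this order.
\end{itemize}
A path with law $P^\mu_+$ is upward, meaning that it ends at a positive level, and a path with law $P^\mu_-$ is downward. For $\gamma$ with law $P^\mu_\pm$, let $\ell_\pm=\ell(\gamma)>0$ and $\zeta_\pm=|\gamma(\ell_\pm)|-h$. Adding the mean lengths of the four pieces and using Lemma \ref{split}(i), we get
\begin{equation}\label{mean}
\bar\ell:=\frac{\EE(\ell_+)+\EE(\ell_-)}{2}=\frac{\EE^\mu_0(\tau)+\EE^\mu_0(\tau')}{2}=\frac{\sinh^2(\mu h)}{\mu^2}\,.
\end{equation}
This is the only explicit quantity entering the theorem. The following formula from \cite[Proposition 1]{Fa}, which determines the law of $(\ell_\pm,\zeta_\pm)$, is proved for completeness in Section \ref{laplace}.

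\begin{prop}\label{transform}
Let $\alpha>0$, $\lambda\geq0$ and $r=\sqrt{2\alpha+\mu^2}$. Then
\begin{equation}\label{formula}
\EE\bigl(e^{-\alpha\ell_\pm-\lambda\zeta_\pm}\bigr)=\frac{r\,e^{\pm\mu h}}{r\cosh(rh)+(\lambda\pm\mu)\sinh(rh)}\,.
\end{equation}
\end{prop}

\subsection{The stationary alternating point process $\Pp^\mu$}\label{process}
Let $\Nn$ be the space of configurations $\xi=\{(x_i,\gamma_i)\}_{i\in\ZZ}\subset\RR\times\Ww$ with $(x_i)$ strictly increasing and unbounded in both directions, labelled so that $x_0\leq0<x_1$. Its $\sigma$--algebra is generated by the numbers of points in the measurable rectangles of $\RR\times\Ww$. The translation $T_t$ replaces each $(x_i,\gamma_i)$ by $(x_i+t,\gamma_i)$ and relabels the points. A law on $\Nn$ is {\em stationary} if it is preserved by every $T_t$. We write $\xi^+$ for the restriction of $\xi$ to $[0,\infty)\times\Ww$.

Let $\Pp^\mu_{0,\pm}$ be the law on $\Nn$ under which $x_0=0$, $x_{i+1}-x_i=\ell(\gamma_i)$, and the marks $\gamma_i$ are independent, with law $P^\mu_\pm$ for even $i$ and $P^\mu_\mp$ for odd $i$. Set $\Pp^\mu_0=\frac12(\Pp^\mu_{0,+}+\Pp^\mu_{0,-})$. The stationary alternating marked point process of \cite{Fa} has law
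\begin{equation}\label{inversion}
\Pp^\mu(A)=\frac1{\bar\ell}\,\EE_{\Pp^\mu_0}\Bigl[\int_0^{x_1}\chi(T_{-t}\xi\in A)\,dt\Bigr]\,.
\end{equation}
It is a probability measure by (\ref{mean}). We recall the standard reason why it is stationary. The map $\xi\mapsto T_{-x_1}\xi$ exchanges $\Pp^\mu_{0,+}$ and $\Pp^\mu_{0,-}$, hence preserves $\Pp^\mu_0$. So, with $\phi(t)=\chi(T_{-t}\xi\in A)$ and $s\in\RR$,
$$
\EE_{\Pp^\mu_0}\Bigl[\int_0^{x_1}\bigl(\phi(s+t)-\phi(t)\bigr)dt\Bigr]
=\EE_{\Pp^\mu_0}\Bigl[\int_0^{s}\bigl(\phi(x_1+t)-\phi(t)\bigr)dt\Bigr]=0\,.
$$

The translations appearing in (\ref{inversion}) do not change the labels. Hence the law of $(\gamma_i)_{i\in\ZZ}$ under $\Pp^\mu$ is its law under $\Pp^\mu_0$ weighted by $\ell(\gamma_0)/\bar\ell$, and the relations $x_{i+1}-x_i=\ell(\gamma_i)$ persist. The weight depends on $\gamma_0$ alone. Therefore, under $\Pp^\mu$, the mark $\gamma_0$ has the length--biased law $\ell(\gamma)(P^\mu_++P^\mu_-)(d\gamma)/(2\bar\ell)$, and given $\gamma_0$ the other marks are still independent, with alternating laws $P^\mu_+$, $P^\mu_-$.

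\subsection{The point process of $h$--slopes}
We can now state the result.

\begin{theo}[\cite{NP} for $\mu=0$, \cite{Fa} for $\mu\neq0$]\label{main}
Let $B$ have law $\PP^\mu_0$. Almost surely, its points of $h$--extremum form an increasing sequence $(\mathfrak m_i)_{i\in\ZZ}$, unbounded in both directions, in which maxima and minima alternate. Label it so that $\mathfrak m_0\leq0<\mathfrak m_1$. Then
$$
\xi(B):=\bigl\{\bigl(\mathfrak m_i,\,B[\mathfrak m_i,\mathfrak m_{i+1}]\bigr):\,i\in\ZZ\bigr\}
$$
has law $\Pp^\mu$.
\end{theo}

We first show that a stationary process is determined by what is seen to the right of a single random time. This time may depend on the process in any way.

\begin{lemma}\label{average}
Let $(\xi,S)$ and $(\xi',S')$ be random elements of $\Nn\times[0,\infty)$, with $\xi$ and $\xi'$ stationary. If $(T_{-S}\xi)^+$ and $(T_{-S'}\xi')^+$ have the same law, then so do $\xi$ and $\xi'$.
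\end{lemma}

\begin{proof}
Let $\Gg_a$ be the $\sigma$--algebra on $\Nn$ generated by the restriction to $[a,\infty)\times\Ww$, and take $A\in\Gg_0$. The integrals of $t\mapsto\chi(T_{-t}\xi\in A)$ over $[0,L]$ and over $[S,S+L]$ differ by at most $S\wedge L$. Divide by $L$, take expectations and use stationarity:
$$
\Bigl|\PP(\xi\in A)-\frac1L\int_0^L\PP\bigl(T_{-t}T_{-S}\xi\in A\bigr)\,dt\Bigr|\leq\EE\Bigl(\frac SL\wedge1\Bigr)\,.
$$
The right side tends to $0$ as $L\to\infty$. Since $A\in\Gg_0$ and $t\geq0$, the integral depends only on the law of $(T_{-S}\xi)^+$. Hence the laws of $\xi$ and $\xi'$ agree on $\Gg_0$, and by stationarity on every $\Gg_a$. The union of the $\Gg_a$ is an algebra generating the $\sigma$--algebra of $\Nn$, so the two laws coincide.
\end{proof}

Next we locate the $h$--extrema by the construction of \cite{NP}. Put $\tau_{-1}=0$. For even $n\geq0$ set
$$
\sigma_n=\tau_{n-1}+\sigma(B^{\tau_{n-1}})\,,\qquad \tau_n=\tau_{n-1}+\tau(B^{\tau_{n-1}})\,,
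$$
and for odd $n$ use $\sigma',\tau'$ in place of $\sigma,\tau$. The $\tau_n$ are stopping times, a.s.\ finite by Lemma \ref{split}(i) and the strong Markov property, and $\tau_{n-1}\leq\sigma_n<\tau_n$.

\begin{lemma}\label{extrema}
Almost surely $\sigma_n\to\infty$, and the points of $h$--extremum in $[\sigma_1,\infty)$ are exactly the $\sigma_n$, $n\geq1$. They are maxima for odd $n$ and minima for even $n$.
\end{lemma}

\begin{proof}
Let $n$ be even. On $[\sigma_n,\tau_n)$ the path stays in $[B_{\sigma_n},B_{\sigma_n}+h)$, and $B_{\tau_n}=B_{\sigma_n}+h$. So for $t\in[\tau_n,\sigma_{n+1}]$ we have $M_t:=\max_{[\sigma_n,t]}B=\max_{[\tau_n,t]}B$ and, because $t<\tau_{n+1}$,
$$
B_{\sigma_n}\leq M_t-h<B_t\leq M_t\leq B_{\sigma_{n+1}}\,.
$$
Consequently $B_{\sigma_{n+1}}-B_{\sigma_n}\geq h$ and
\begin{equation}\label{shape}
B_{\sigma_n}\leq B_t\leq B_{\sigma_{n+1}}\,,\qquad B_s-B_t<h\qquad\text{for }\sigma_n\leq s\leq t\leq\sigma_{n+1}\,.
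\end{equation}
For odd $n$ the same holds for $-B$. It follows that each $\sigma_n$, $n\geq1$, is a point of $h$--extremum of the stated kind, with $u=\sigma_{n-1}$ and $v=\sigma_{n+1}$. Since $B$ is continuous, it also follows that $\sigma_n\to\infty$.

To exclude other points, recall that a.s.\ no two local minima, and no two local maxima, lie at the same level. Indeed, for rationals $p<q<p'<q'$, the difference $\min_{[p',q']}B-\min_{[p,q]}B$ is the sum of the Gaussian variable $B_{p'}-B_q$ and an independent variable, so it is a.s.\ nonzero. The same holds for maxima.

Now let $x\in(\sigma_n,\sigma_{n+1})$ with $n\geq1$. Say $n$ is even, the other case being symmetric. If $x$ were a point of $h$--minimum, with $u<x<v$ as in the definition, then (\ref{shape}) would force $u<\sigma_n$, and hence $B_x=B_{\sigma_n}$. If $x$ were a point of $h$--maximum, it would force $v>\sigma_{n+1}$, and hence $B_x=B_{\sigma_{n+1}}$. Both ties have just been excluded.
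\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For every $a\in\RR$, $B^a$ has the law of $B$. Lemma \ref{extrema} applied to $B^{-k}$ describes the $h$--extrema of $B$ in $[\sigma_1(B^{-k})-k,\infty)$. As $k\to\infty$ the left endpoint tends to $-\infty$ in probability, hence a.s.\ along a subsequence. This proves the first assertion and shows that $\xi(B)$ is a random element of $\Nn$. It is stationary, because $T_{-a}\xi(B)=\xi(B^a)$.

Call $\Qq$ the law of $\xi^+$ under $\Pp^\mu_{0,-}$. It describes independent slopes with laws $P^\mu_-,P^\mu_+,P^\mu_-,\dots$, laid end to end from the origin. By Lemma \ref{average}, it suffices to find $\Qq$ to the right of a random time in each of our two stationary processes.

By the strong Markov property at the times $\tau_n$ and by Lemma \ref{split}(ii), all the paths
$$
B[\tau_{n-1},\sigma_n]\,,\quad B[\sigma_n,\tau_n]\,,\qquad n\geq0\,,
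$$
are independent. They are distributed as $B[0,\sigma]$, $B[\sigma,\tau]$ for even $n$, and as $B[0,\sigma']$, $B[\sigma',\tau']$ for odd $n$. The slope $B[\sigma_n,\sigma_{n+1}]$ is the concatenation of $B[\sigma_n,\tau_n]$ and $B[\tau_n,\sigma_{n+1}]$. These slopes are therefore independent, with law $P^\mu_-$ for odd $n$ and $P^\mu_+$ for even $n$. By Lemma \ref{extrema}, $(T_{-S}\xi(B))^+$ has law $\Qq$ for $S=\sigma_1$.

Finally, let $\xi'=\{(x_i,\gamma_i)\}$ have law $\Pp^\mu$. Take $S'=x_1$ if $\gamma_0$ is upward and $S'=x_2$ otherwise. By the last paragraph of Section \ref{process}, $(T_{-S'}\xi')^+$ has law $\Qq$ conditionally on $\gamma_0$, hence also unconditionally.
\end{proof}

\section{Comparison with the earlier approaches}\label{comparison}

In \cite{Fa}, Lemma \ref{split}(ii) is deduced from It\^o's theorem for the excursions of $Y$, and the mean (\ref{mean}) from Laplace transforms computed through the entrance law of the excursion measure. For L\'evy processes, \cite{C2} takes the splitting from the fluctuation theory of Greenwood and Pitman \cite{GP}. Section \ref{markov} replaces these inputs by one application of It\^o's formula and one of the strong Markov property. No approximation of the path or of the time $\sigma$ is involved.

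The two--sided law is obtained in \cite{NP} and \cite{Fa} by starting the construction of the $\sigma_n$ at a time $t_0$ and letting $t_0\to-\infty$. In \cite{Fa} this requires the ergodicity of $\Pp^\mu_0$, a convergence theorem for its translates, Fourier estimates for the slope lengths and the local central limit theorem in $L^1$.

The shortest earlier route known to us, and the closest to ours, is that of Cheliotis (\cite[Lemma 1]{C1} for $\mu=0$, and \cite{C2} for spectrally one--sided stable processes). There, stationarity is used to move the slope covering the origin to a large time $t$, and its law is found from a renewal equation and the renewal theorem for nonarithmetic distributions. In \cite{C2} the slopes on the two sides of the origin are put together separately, by time reversal and a case analysis. A related decomposition for random walks is developed by Devulder \cite{D}.

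These limit theorems give more than is needed. The probability to be identified does not depend on $t$, so it equals its own average over $t$. Lemma \ref{average} exploits this. It requires no aperiodicity, density or ergodicity, and no independence between the delay $\sigma_1$ and the later slopes. It also identifies the whole law at once, so neither the slope covering the origin nor the slopes to its left need a separate argument.

\section{Proof of Lemma \ref{split} via It\^o's formula and the Markov property}\label{markov}

\subsection{Proof of (i)}
The function $f(y)=(e^{2\mu y}-1-2\mu y)/(2\mu^2)$, equal to $y^2$ if $\mu=0$, satisfies $\frac12f''-\mu f'=1$ and $f(0)=f'(0)=0$. We have $dY_t=dB^*_t-\mu\,dt-db_t$, and the continuous monotone process $b$ moves only when $Y=0$. It\^o's formula therefore gives
$$
f(Y_t)=t+\int_0^tf'(Y_s)\,dB^*_s\,.
$$
Up to time $\tau$ the process $Y$ stays in $[0,h]$, so
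$$
\EE^\mu_0(t\wedge\tau)=\EE^\mu_0f(Y_{t\wedge\tau})\leq\max_{[0,h]}f\,.
$$
Letting $t\to\infty$, we find first that $\tau<\infty$ a.s., and then that $\EE^\mu_0(\tau)=f(h)$.
\qed

\subsection{Proof of (ii)}
Write $Z(B)=B[\sigma,\tau]$. Fix $t\geq0$ and consider the stopping time
$$
D=\inf\{s\geq t:\,Y_s=0\}\in[t,\infty]\,.
$$
Since $\sigma$ is the last zero of $Y$ before $\tau$,
$$
\{\sigma\geq t\}=\{D<\tau\}\in\Ff_D\,.
$$
On this event $B_D=b_D$, so the process $Y$ built from $B^D$ is $(Y_{D+s})_{s\geq0}$. The times (\ref{times}) computed for $B^D$ are then $\tau-D$ and $\sigma-D$, and thus $Z(B)=Z(B^D)$. For $A\in\Ff_t\subset\Ff_D$ and measurable $C\subset\Ww$, the strong Markov property at $D$ yields
$$
\PP^\mu_0\bigl(A,\ \sigma\geq t,\ Z(B)\in C\bigr)=\PP^\mu_0(A,\ \sigma\geq t)\;\PP^\mu_0\bigl(Z(B)\in C\bigr)\,.
$$
The events $A\cap\{\sigma\geq t\}$, with $t\geq0$ and $A\in\Ff_t$, form a family closed under intersection. By the $\pi$--$\lambda$ theorem, $Z(B)$ is independent of the $\sigma$--algebra they generate. The time $\sigma$ and all the variables $B_t\,\chi(t\leq\sigma)$ are measurable for this $\sigma$--algebra, and hence so is $B[0,\sigma]$.
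\qed

\medskip

The proof of Theorem \ref{main} is now complete.

\section{Proof of Proposition \ref{transform}}\label{laplace}

By Girsanov's formula, $\PP^{-\mu}_0$ has density $e^{2\mu B_t}$ with respect to $\PP^\mu_0$ on $\Ff_t$. As $\tau$ is finite under both laws, the density on $\Ff_\tau$ is $e^{2\mu B_\tau}=e^{2\mu(B_\sigma+h)}$. By Lemma \ref{split}(ii), this density is independent of $B[\sigma,\tau]$. Hence the law of $B[\sigma,\tau]$ does not depend on the sign of the drift, and in particular $\tau'-\sigma'$ has the law of $\tau-\sigma$. Using Lemma \ref{split}(ii) again, together with the definition of $P^\mu_-$, we see that $(\ell_-,\zeta_-)$ has the law of $(\tau,-b_\tau)$.

The Laplace transform of this pair is Taylor's formula \cite{Ta} (see also \cite{W}). We recall its proof by a martingale of the kind introduced by Kennedy \cite{K}. The function
$$
g(y)=e^{\mu y}\Bigl(\cosh(ry)+\frac{\lambda-\mu}{r}\sinh(ry)\Bigr)
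$$
satisfies $\frac12g''-\mu g'=\alpha g$, $g(0)=1$ and $g'(0)=\lambda$. By It\^o's formula, $e^{-\alpha t+\lambda b_t}g(Y_t)$ is a local martingale, and it is bounded up to time $\tau$. Optional stopping gives
$$
\EE^\mu_0\bigl(e^{-\alpha\tau+\lambda b_\tau}\bigr)=1/g(h)\,,
$$
which is (\ref{formula}) with the lower signs. The upper signs follow because $P^\mu_+$ is the image of $P^{-\mu}_-$ under $\gamma\mapsto-\gamma$.
\qed

\end{document}
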